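\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ca}{\operatorname{Cap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A Schwarz lemma for Grauert tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32C09, 32Q28, 32Q45, 32U20, 53C24}

\begin{document}

\begin{abstract}
Grauert tubes of finite radius are natural hyperbolic complexifications of real-analytic Riemannian manifolds. Burns and Hind proved that a biholomorphism between two such tubes over compact manifolds comes from a homothety. Rigidity of this kind underlies Kan's realization of Lie groups as automorphism groups.

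We show that rigidity is the equality case of a sharp Schwarz lemma for arbitrary holomorphic maps. Let $M$ and $N$ be compact. A holomorphic map $T^rM\to T^rN$ does not increase Riemannian distances in the universal coverings, up to an additive constant. If its degree is nonzero, then $\vol M\ge\vol N$, and equality holds only for the differential of an isometry. Nothing is assumed about the curvature, the boundaries of the tubes, or the image of the center.

The volume inequality comes from a general principle. A compact real form of a hyperconvex manifold minimizes the Monge--Amp\`ere capacity in its homology class, and it is the only minimizer up to pluripolar sets.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic maps decrease the Kobayashi distance, and for this reason the automorphism group of a hyperbolic manifold is a Lie group. To construct a manifold with a given group, one needs examples whose holomorphic maps can be controlled. Bedford--Dadok [B-D] and Saerens--Zame [S-Z] constructed such examples for compact groups, and Winkelmann [W] did so for connected groups.

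Kan [K2] realized every connected Lie group of dimension $n\ge2$ on a complex manifold of dimension $n$. Her examples are perturbations of Grauert tubes. The Grauert tube $T^rM$ of a real-analytic Riemannian manifold $M$ is the bundle of tangent vectors of length less than $r$, with a complex structure determined by the geodesics. Its zero section $M$ is called the center. The essential point in her construction is to show that automorphisms preserve the center.

The model for this is the rigidity theorem of Burns and Hind [B-H]. It says that a biholomorphism between tubes of the same finite radius over compact manifolds is the differential of an isometry. Kan [K1] treated tubes of less than maximal radius over homogeneous spaces. Both proofs use the group generated by two antiholomorphic involutions of one tube. This group is not available for a map which is not invertible.

Much less is known about general holomorphic maps $f:T^rM\to T^sN$. If one assumes that $f(M)\subset N$, the maximum principle gives $|df|\le s/r$ on $M$; see [L-S], [Sz] and Lemma 2.1. Bedford [B2] studied self-maps of Stein manifolds with nonzero middle homology. In dimension one the tubes over circles are annuli, and a map of degree $m$ exists only if $|m|$ is at most the ratio of the moduli; see Huber [Hu].

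The purpose of this article is to determine what an arbitrary holomorphic map between tubes does to lengths and volumes. Write $\pi$ for the bundle projection. The degree of a map between compact connected manifolds of equal dimension is called nonzero if it is nonzero modulo $2$, or if both manifolds are oriented and it is a nonzero integer. Our main result is the following.

\begin{main}
Let $T^rM$ and $T^sN$ be Grauert tubes of finite radii over compact connected real-analytic Riemannian manifolds. Let $f:T^rM\to T^sN$ be holomorphic, and put $f_0=\pi\circ f|_M:M\to N$.
\begin{enumerate}
\item There is a constant $C$ such that a lift $\tilde f_0$ of $f_0$ to the universal coverings satisfies
\[
d(\tilde f_0(x),\tilde f_0(y))\le\frac sr\,d(x,y)+C,\qquad x,y\in\tilde M.
\]
\item Suppose that $\dim M=\dim N=n$ and that $f_0$ has nonzero degree. Let $\iota$ be the index of $f_{0*}\pi_1(M)$ in $\pi_1(N)$. Then
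\[
\frac{\vol M}{r^n}\ \ge\ \iota\,\frac{\vol N}{s^n}.
\]
Equality holds if and only if $f$ is the differential of a covering map $M\to N$ which multiplies all lengths by $s/r$.
\end{enumerate}
\end{main}

The radii are allowed to be maximal. The theorem of Burns and Hind follows by applying (2) to a biholomorphism and to its inverse. In dimension one, either part gives the inequality for annuli. Part (1) implies that holomorphic maps decrease the marked stable length spectrum. It also holds for tubes of small radius over Lie groups, the tubes used in [K2].

Neither inequality is the integral of a pointwise estimate for $f_0$. Indeed $f_0$ may stretch vectors by more than $s/r$, and its Jacobian may exceed $(s/r)^n$ (Remark 5.7). We do not know whether $\iota$ can be replaced by the absolute value of the degree.

Our strategy for (2) is to characterize the center by an extremal property. We prove in Theorem 3.3 that a compact real form of any hyperconvex manifold has the least capacity among compact sets carrying its homology class. In one variable, the link between reflection symmetry and minimal capacity is classical; see Stahl [St]. In several variables we join a competitor to its mirror image by a plurisubharmonic geodesic. The convexity of the energy along such geodesics, and its use for capacities, are due in this setting to Rashkovskii [R]. The new point is that Morse theory forces the midpoint to attain its minimum along the whole real form.

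For (1) we construct bounded holomorphic functions on the covering tube which decay at the fastest rate that a strip permits. They are averages of solutions of a wave equation. The decay comes from finite propagation speed, as in Cheeger--Gromov--Taylor [C-G-T]. The holomorphic extension follows the approach of Lebeau [Le] to a theorem of Boutet de Monvel [BdM].

The article is organized as follows. In \S2 we collect the properties of Grauert tubes that we need. In \S3 we prove the minimality of real forms. Part (2) of the theorem is deduced in \S4. Part (1), which is independent of \S3 and \S4, is proved in \S5.

\section{Basic properties of Grauert tubes}

All Riemannian manifolds are connected, complete and real-analytic. For such a manifold $(N,g)$ and $0<s<\infty$, put
\[
T^sN=\{v\in TN:|v|<s\},\qquad u(v)=|v|,\qquad\sigma(v)=-v,
\]
and let $S_s=\{\tau\in\C:|\im\tau|<s\}$. A complex structure on $T^sN$ is \emph{adapted} if, for every unit speed geodesic $\gamma$, the \emph{leaf}
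\[
\gamma^{\C}:S_s\to T^sN,\qquad\gamma^{\C}(t+iy)=y\gamma'(t),
\]
is holomorphic. With such a structure, $T^sN$ is a \emph{Grauert tube}.

We use the following results of Guillemin--Stenzel [G-S], Lempert--Sz\H oke [L-S] and Lempert [L]. The adapted structure is unique and real-analytic. It exists for small $s$ if $N$ is compact or homogeneous. Differentials of local homotheties are holomorphic, and $\sigma$ is antiholomorphic. The function $u$ is plurisubharmonic, and $(dd^cu)^n=0$ outside $N$, where $n=\dim N$. The function $\rho=u^2$ is strictly plurisubharmonic, and $d^c\rho$ is a constant multiple of the canonical one-form. Near $N$,
\begin{equation}\label{gs}
\rho(z)=-\tfrac14\,d^2(z,\sigma z),
\end{equation}
where $d^2$ denotes the holomorphic extension of the squared distance.

In particular $T^sN$ is hyperbolic, by Sibony's theorem [S] on manifolds with a bounded strictly plurisubharmonic function. It is Stein when $N$ is compact.

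\begin{lemma}\label{max}
If $v\le1$ is plurisubharmonic on $T^sN$ and $v\le0$ on $N$, then $v\le u/s$. Consequently, a holomorphic map $f:T^rM\to T^sN$ with $f(M)\subset N$ satisfies $|df|\le s/r$ on $M$.
\end{lemma}

\begin{proof}
Every point lies on the upper half of a leaf, and the three lines theorem gives $v(\gamma^{\C}(t+iy))\le y/s$ for $y\ge0$. For the second assertion, apply the first to $u\circ f/s$ on $T^rM$. We get $u(f(t\xi))\le(s/r)\,t|\xi|$ for $\xi\in TM$ and small $t>0$. Divide by $t$ and let $t\to0$.
\end{proof}

The metric $g$ need not extend holomorphically to the whole tube, but its inverse does.

\begin{lemma}\label{H}
The dual metric $g^{-1}$ extends to a holomorphic quadratic form $H$ on the cotangent bundle of $T^sN$. Outside $N$ we have $H(2i\partial u)=1$.
\end{lemma}

\begin{proof}
The extension $H$ exists near $N$. The eikonal equation for the distance and \eqref{gs} give $H^{ab}\rho_a\rho_b=-\rho$ there. Differentiating twice in antiholomorphic directions, we obtain
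\[
H^{ab}=-\tfrac12\,\rho^{b\bar l}\,\partial_{\bar l}\bigl(\rho^{a\bar k}\rho_{\bar k}\bigr).
\]
The right side is a real-analytic tensor on all of $T^sN$. By the identity principle it is symmetric and holomorphic, and it satisfies $H(\partial\rho)=-\rho$ everywhere. Since $\partial\rho=2u\,\partial u$, the lemma follows.
\end{proof}

\section{Minimality of real forms}

In this section $Y$ is a \emph{hyperconvex} manifold of dimension $n$. This means a connected Stein manifold with a continuous negative plurisubharmonic function that tends to $0$ at infinity. A tube $T^sN$ over a compact manifold is an example, because of the function $u-s$.

For a compact set $K\subset Y$, let $e_K$ be the upper semicontinuous regularization of the supremum of all plurisubharmonic $v\le0$ with $v\le-1$ on $K$. The capacity of $K$ is
\[
\Ca(K)=\sup\Bigl\{\int_K(dd^cv)^n:\ v\text{ plurisubharmonic on }Y,\ -1\le v\le0\Bigr\}.
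\]
Let $\mathcal E$ be the set of bounded plurisubharmonic functions on $Y$ which tend to $0$ at infinity and have finite Monge--Amp\`ere mass. For $v\in\mathcal E$ put
\[
I(v)=\int_Y(-v)(dd^cv)^n.
\]

We recall some standard facts of pluripotential theory [B-T], [C]. They are usually stated for hyperconvex domains in $\C^n$, and their proofs apply unchanged to $Y$; see also [B1].

\begin{enumerate}
\item[(a)] Monge--Amp\`ere measures of bounded plurisubharmonic functions do not charge pluripolar sets. Every locally pluripolar set lies in the polar set of a plurisubharmonic function on $Y$.
\item[(b)] We have $e_K\in\mathcal E$ and $e_K\ge-1$. Moreover $e_K=-1$ on $K$ outside a pluripolar set, and $e_K>-1$ outside the holomorphic hull of $K$. The measure $(dd^ce_K)^n$ is carried by $K$ and has mass $\Ca(K)$. Thus $I(e_K)=\Ca(K)$.
\item[(c)] $\mathcal E$ is a convex cone. If $w\in\mathcal E$ and $v$ is plurisubharmonic with $w\le v\le0$, then $v\in\mathcal E$ and the mass of $v$ is at most that of $w$.
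\item[(d)] For $v,w\in\mathcal E$,
\[
I(v)-I(w)=\sum_{j=0}^n\int_Y(w-v)\,(dd^cv)^j\wedge(dd^cw)^{n-j}.
\]
Hence $v\le w$ implies $I(v)\ge I(w)$. By the domination principle, equality then forces $v=w$.
\item[(e)] Let $L$ be a totally real analytic submanifold of dimension $n$. Pluripolar sets meet $L$ in sets of measure zero. A plurisubharmonic function which is $\le c$ almost everywhere on $L$ is $\le c$ everywhere on $L$.
\end{enumerate}

We also use the product property [E-P]: a plurisubharmonic function on $Y\times Y'$ which is $\le0$, and $\le-1$ on $K\times K'$, is at most $\max(e_K,e_{K'})$. It passes from domains in $\C^m$ to Stein manifolds, since a Stein manifold is a holomorphic retract of such a domain.

\begin{definition}
A \emph{compact real form} of $Y$ is a compact connected component $N$ of the fixed point set of an antiholomorphic involution $\sigma$ of $Y$. A compact set $Z\subset Y$ \emph{carries} $N$ if it supports a singular cycle which is homologous in $Y$ either to $[N]$ modulo $2$, or, when $N$ is oriented, to a nonzero integer multiple of $[N]$.
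\end{definition}

A compact real form is a totally real analytic submanifold of dimension $n$. It is holomorphically convex. Indeed, $Y$ embeds properly in some $\C^m$ so that $\sigma$ becomes complex conjugation, and compact subsets of $\R^m$ are polynomially convex. By (b) and (e),
\begin{equation}\label{level}
\{e_N=-1\}=N.
\end{equation}

The topological hypothesis enters through the next lemma. Its proof uses the Morse theory of Andreotti and Frankel [A-F].

\begin{lemma}\label{morse}
Suppose that $Z$ carries $N$. If $\psi$ is plurisubharmonic on $Y$ and $\psi\circ\sigma=\psi$, then $\sup_N\psi\le\sup_Z\psi$.
\end{lemma}

\begin{proof}
Suppose that $\sup_Z\psi<c<\sup_N\psi$. On a Stein manifold, $\psi$ is the limit of a decreasing sequence of smooth strictly plurisubharmonic functions [F-N]. So there is such a function $\varphi\ge\psi$ with $\varphi<c$ on $Z\cup\sigma Z$. Average it with $\varphi\circ\sigma$. Then add a rapidly increasing convex function of an invariant plurisubharmonic exhaustion, chosen to vanish on $Z\cup N$. We obtain an invariant strictly plurisubharmonic exhaustion $\varphi$ with $\varphi<c$ on $Z$ and $\max_N\varphi>c$. After adding a small invariant bump function, we may assume that $\varphi|_N$ attains its maximum $\mu$ at a single point $x$, and that this maximum is nondegenerate.

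The differential of $\sigma$ at $x$ is $1$ on $T_xN$ and $-1$ on $JT_xN$. Therefore $x$ is a critical point of $\varphi$ on $Y$, and these two spaces are orthogonal for the Hessian. The Hessian is negative definite on $T_xN$. By strict plurisubharmonicity it is positive definite on $JT_xN$. So $x$ is a nondegenerate critical point of index $n$.

The invariance of $\varphi$ is no longer needed. Perturb $\varphi$ slightly, away from $x$, so that it is a Morse function and $x$ is its only critical point on the level $\mu$. Put $Y^a=\{\varphi\le a\}$, and take coefficients in $\Z$ or $\Z/2$ according to the hypothesis. For small $\eta>0$, the group $H_n(Y^{\mu+\eta},Y^{\mu-\eta})$ is free of rank one. The image of $[N]$ generates it, because $N$ is a descending disc near $x$ and lies in $Y^{\mu-\eta}$ elsewhere.

All critical points of $\varphi$ have index at most $n$. Hence $H_{n+1}(Y,Y^{\mu+\eta})=0$, and the map
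\[
H_n(Y^{\mu+\eta},Y^{\mu-\eta})\longrightarrow H_n(Y,Y^{\mu-\eta})
\]
is injective. Thus no nonzero multiple of $[N]$ is represented in $Y^{\mu-\eta}$. This is a contradiction, since $Z\subset Y^{\mu-\eta}$ for small $\eta$.
\end{proof}

\begin{theorem}\label{cap}
Let $N$ be a compact real form of a hyperconvex manifold $Y$, and let $Z$ be a compact set which carries $N$. Then
\[
\Ca(Z)\ge\Ca(N).
\]
Equality holds if and only if $Z\setminus N$ is pluripolar.
\end{theorem}

\begin{proof}
(I) \emph{The geodesic.} Put $e_0=e_Z$ and $e_1=e_Z\circ\sigma$. Let $A$ be the annulus $\{0<\re\tau<1\}/i\Z$, and write $t=\re\tau$. Let $E$ be the supremum of all plurisubharmonic functions $V$ on $Y\times A$ with
\[
V(y,\tau)\le(1-t)e_0(y)+te_1(y).
\]
The right side is upper semicontinuous, so $E$ is plurisubharmonic. It does not depend on $\im\tau$. Hence $e_t(y):=E(y,\tau)$ is convex in $t$. The antiholomorphic map $(y,\tau)\mapsto(\sigma y,1-\bar\tau)$ preserves the defining condition, so
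\begin{equation}\label{sym}
e_t\circ\sigma=e_{1-t}.
\end{equation}
The functions $-1$, $e_0+e_1$, $e_0-t$ and $e_1-(1-t)$ are competitors. Consequently $e_t\ge-1$, and $e_t\in\mathcal E$ by (c). Also $|e_t-e_0|\le t$ and $|e_t-e_1|\le1-t$. By convexity, $e_t$ is $1$-Lipschitz in $t\in[0,1]$, uniformly on $Y$. It follows from (c) and (d) that $I(e_t)$ is continuous on $[0,1]$.

A plurisubharmonic function which agrees with $E$ outside a small ball is again a competitor. This follows from the maximum principle on each annulus $\{y\}\times A$. Thus $E$ is maximal, and $(dd^cE)^{n+1}=0$.

\smallskip
(II) \emph{The energy is convex.} Let $\chi(t)\ge0$ be smooth with compact support in $(0,1)$, and put $E_\varepsilon=\max(E,-\varepsilon)$. Since $E\ge e_0+e_1$, the difference $E-E_\varepsilon$ vanishes when $y$ is outside a compact subset of $Y$. We may therefore integrate by parts:
\[
\int(E-E_\varepsilon)\,dd^c\chi\wedge(dd^cE)^n
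=-\int\chi\,dd^cE_\varepsilon\wedge(dd^cE)^n\le0.
\]
Up to a positive constant, the measure $dd^c\chi\wedge(dd^cE)^n$ is obtained by integrating $\chi''(t)(dd^ce_t)^n$ over $A$. This is clear for smooth functions, and it extends to $E$ by local decreasing approximation. The masses of the $e_t$ are uniformly bounded. Letting $\varepsilon\to0$, we get $\int\chi''(t)I(e_t)\,dt\ge0$. So $I(e_t)$ is convex, and
\begin{equation}\label{convex}
I(e_{1/2})\le\tfrac12\bigl(I(e_0)+I(e_1)\bigr)=\Ca(Z).
\end{equation}

\smallskip
(III) \emph{The midpoint equals $-1$ on $N$.} By Kiselman's minimum principle [Ki], the function
\[
Q=\inf_{0<t<1}e_t
\]
is plurisubharmonic on $Y$. It is $\sigma$-invariant by \eqref{sym}, and $-1\le Q\le e_0$. By (a) and (b) there is a plurisubharmonic $v\not\equiv-\infty$ which equals $-\infty$ at all points of $Z$ where $e_0>-1$. We may take $v$ to be $\sigma$-invariant and $\le0$ on $Z$. Then $Q+\varepsilon v\le-1$ on $Z$ for every $\varepsilon>0$. By Lemma \ref{morse}, the same inequality holds on $N$. Letting $\varepsilon\to0$ and using (e), we find that $Q=-1$ on $N$.

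For $x\in N$, the convex function $t\mapsto e_t(x)$ is symmetric about $1/2$ by \eqref{sym}. Therefore
\begin{equation}\label{mid}
e_{1/2}(x)=Q(x)=-1,\qquad x\in N.
\end{equation}
It follows that $e_{1/2}\le e_N$. Together with (d) and \eqref{convex}, this gives
\[
\Ca(N)=I(e_N)\le I(e_{1/2})\le\Ca(Z).
\]

\smallskip
(IV) \emph{The case of equality.} If $Z\setminus N$ is pluripolar, then $\Ca(Z)\le\Ca(N)$ by (a), so equality holds. Conversely, suppose that equality holds. Then $e_{1/2}=e_N$ by (d). The extremal function of the circle $\{t=1/2\}$ in $A$ is $|2t-1|-1$. So \eqref{mid} and the product property give
\[
e_t(y)\le\max\bigl(e_N(y),\,|2t-1|-1\bigr).
\]
Let $y\notin N$. Then $e_N(y)>-1$ by \eqref{level}. Hence $e_t(y)\le e_N(y)=e_{1/2}(y)$ for all $t$ near $1/2$. A convex function with an interior local maximum attains its minimum there. Thus $e_0(y)\ge e_N(y)>-1$. We have shown that $e_Z>-1$ on $Z\setminus N$, and this set is pluripolar by (b).
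\end{proof}

A first consequence is a counterpart, for compact centers, of the subrigidity theorem of [K2]. It needs neither homogeneity nor any regularity of the boundary.

\begin{corollary}
Two compact real forms of a hyperconvex manifold $Y$ which are homologous modulo $2$ coincide. If $H_n(Y;\Z/2)$ is generated by a compact real form $N$, then every automorphism of $Y$ preserves $N$.
\end{corollary}

\begin{proof}
If $N$ and $N'$ are homologous, each carries the other. So their capacities are equal, and both $N'\setminus N$ and $N\setminus N'$ are pluripolar. These sets are open in $N'$ and $N$ respectively, so they are empty by (e). For the second assertion, an automorphism maps $N$ to a compact real form in the same class.
\end{proof}

\section{Decreasing the volume}

To apply Theorem \ref{cap}, we compute the capacity of the center and check that holomorphic maps decrease capacities.

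\begin{lemma}\label{volume}
Let $N$ be compact of dimension $n$. The capacity of $N$ in $T^sN$ is $c_n\vol(N)/s^n$, where $c_n>0$ depends only on $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{max}, $e_N=u/s-1$. By Stokes' theorem, for $0<a<s$,
\[
\Ca(N)=s^{-n}\int_{\{u=a\}}d^cu\wedge(dd^cu)^{n-1}.
\]
Identify $\{u=a\}$ with the unit sphere bundle. The form $d^cu=d^c\rho/2u$ then becomes a universal constant times the canonical contact form. So the integral is a constant times the Liouville volume of the unit sphere bundle, which is a constant times $\vol N$.
\end{proof}

\begin{lemma}\label{mono}
Let $f:X\to Y$ be a holomorphic map between hyperconvex manifolds of dimension $n$. Then $\Ca(f(K))\le\Ca(K)$ for every compact $K\subset X$.
\end{lemma}

\begin{proof}
Let $v$ be plurisubharmonic on $Y$ with $-1\le v\le0$, and let $\Sigma$ be the critical set of $f$. The set $f(\Sigma)$ is contained in countably many submanifolds of dimension less than $n$. It is therefore pluripolar and has measure zero for $(dd^cv)^n$. Divide $K\setminus\Sigma$ into countably many disjoint Borel sets $K_j$, each contained in an open set on which $f$ is biholomorphic. Then
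\[
\int_{f(K)}(dd^cv)^n\le\sum_j\int_{f(K_j)}(dd^cv)^n
=\sum_j\int_{K_j}(dd^c(v\circ f))^n\le\Ca(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (2) of the Theorem]
Let $N'\to N$ be the covering which corresponds to $f_{0*}\pi_1(M)$. The map $f$ lifts to $T^sN'$. The lift sends $[M]$ to a nonzero class in $H_n(N')$, so $N'$ is compact, and $\vol N'=\iota\vol N$. Replacing $N$ by $N'$, we may assume that $\iota=1$.

The center $N$ is a compact real form of $T^sN$. The maps $f|_M$ and $f_0$ are homotopic, so $f(M)$ carries $N$. Theorem \ref{cap} and Lemmas \ref{volume} and \ref{mono} give
\[
c_n\frac{\vol N}{s^n}=\Ca(N)\le\Ca(f(M))\le\Ca(M)=c_n\frac{\vol M}{r^n}.
\]

Suppose that equality holds. Then $f(M)\setminus N$ is pluripolar. The set $f(M)$ has positive capacity, so the critical set $\Sigma$ of $f$ is a proper analytic subset, and $M\setminus\Sigma$ is dense in $M$. A small neighborhood in $M$ of a point of $M\setminus\Sigma$ is mapped onto a totally real analytic submanifold of dimension $n$. By (e), this image is not pluripolar. Since $N$ is closed, it follows that $f(M\setminus\Sigma)\subset N$. Hence $f(M)\subset N$.

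Now Lemma \ref{max} gives $|df_0|\le s/r$. The map $f_0$ is surjective, because its degree is nonzero. Thus
\[
\vol N\le\int_M|\det df_0|\le(s/r)^n\vol M=\vol N.
\]
So all singular values of $df_0$ are equal to $s/r$, and $f_0$ is a covering with one sheet. The holomorphic maps $f$ and $df_0$ agree on the maximal totally real submanifold $M$. Therefore $f=df_0$.

Conversely, the differential of an $\iota$-sheeted covering which multiplies lengths by $s/r$ is holomorphic and gives equality.
\end{proof}

\section{Decreasing the distance}

In this section $N$ may be noncompact. Let $H$ be the quadratic form of Lemma \ref{H}.

\begin{definition}
A tube $T^sN$ is \emph{admissible} if there are
\begin{enumerate}
\item a group $\Gamma$ of isometries of $N$ with $N/\Gamma$ compact, and
\item a $\Gamma$-invariant holomorphic differential operator $P$ of order two on $T^sN$, with principal symbol $H$ and real coefficients on $N$, such that $P1=0$.
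\end{enumerate}
\end{definition}

\begin{lemma}\label{adm}
The universal covering of a tube over a compact manifold is admissible. So is a tube of sufficiently small radius over a homogeneous space.
\end{lemma}

\begin{proof}
A tube over a compact manifold is Stein, so its tangent bundle has a holomorphic connection $\nabla$. Average the operator $H^{ab}\nabla_a\nabla_b$ with its conjugate under $\sigma$, and lift the result to the covering. On a homogeneous space take the Laplacian. Its coefficients extend holomorphically near one point, and hence, by invariance, to a tube.
\end{proof}

The next lemma is in the spirit of [BdM] and [Le]. We include a proof because we need a uniform bound on a noncompact manifold. It rests on Zerner's theorem [H, Theorem 9.4.7]: a holomorphic solution of a linear equation with holomorphic coefficients, defined on one side of a $C^1$ real hypersurface $\{\phi=0\}$, extends across every point where the principal symbol does not vanish on $\partial\phi$.

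\begin{lemma}\label{ext}
Let $T^sN$ be admissible, and let $0<a<b<s$ and $A\ge0$. Let $\mathcal B$ be the space of smooth functions $G(x,\tau)$ on $N\times S_b$, holomorphic in $\tau$, such that
\[
\partial_\tau^2G=PG,\qquad\|G\|:=\sup e^{-A|\re\tau|}|G|<\infty.
\]
For $G\in\mathcal B$, the function $G(\cdot,0)$ extends holomorphically to $T^aN$. The extension is bounded by $C\|G\|$, where $C$ does not depend on $G$.
\end{lemma}

\begin{proof}
Write $\tau=t+iy$. The function $G$ satisfies the elliptic equation $(\partial_t^2+2\partial_y^2+P)G=0$. Hence $\mathcal B$ is a Banach space, and $G$ is real-analytic. So $G$ extends to a holomorphic solution of $\partial_\tau^2G=PG$ near $N\times S_b$ in $T^sN\times\C$.

Choose $a<a'<b'<b$, and choose $\eta\in(0,1)$ with $(1-\eta)(b'-\eta)>a'$. Let $q\ge0$ be a smooth proper function on $N$ with bounded gradient. For $\varepsilon>0$ and $0\le\lambda\le1$, put
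\begin{align*}
h(z,\tau)&=(1-\eta)\bigl(b'-\sqrt{y^2+\eta^2}\,\bigr)-\varepsilon\bigl(q(\pi z)+\sqrt{1+t^2}\,\bigr),\\
K_\lambda&=\{(z,\tau):h\ge0,\ u(z)\le\lambda h\}.
\end{align*}
These sets are compact and increase with $\lambda$, and $K_0\subset N\times S_b$. They are preserved when $z$ is contracted in its fiber. So a holomorphic continuation of $G$ to a neighborhood of $K_\lambda$ is unambiguous.

Consider $\phi=u-\lambda h$ at a point where $u=\lambda h>0$. By Lemma \ref{H}, the principal symbol of $P-\partial_\tau^2$ takes on $2i\partial\phi$ the value
\[
1-\lambda^2(1-\eta)^2\frac{y^2}{y^2+\eta^2}+O(\varepsilon).
\]
The error is uniform, because $\{u\le b'\}$ is compact modulo $\Gamma$ and $du$ is bounded on it. For small $\varepsilon$ this value is never zero.

The set of $\lambda$ for which $G$ continues to a neighborhood of $K_\lambda$ is an interval containing $0$. It is open in $[0,1]$ by compactness. It is also closed. Indeed, $K_\lambda$ is the union of $K_0$, the open set $\{u<\lambda h\}$ and the smooth hypersurface $\{u=\lambda h>0\}$. Zerner's theorem applies at each point of this hypersurface, and the local extensions agree by the identity principle. So $G$ continues to $K_1$. Letting $\varepsilon\to0$, we see that $G(\cdot,0)$ extends to $T^{a'}N$.

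The resulting linear map $\mathcal B\to\mathcal O(T^{a'}N)$ has closed graph, so it is continuous. This gives the bound on a compact set whose $\Gamma$-translates cover $T^aN$. Since $\Gamma$ acts isometrically on $\mathcal B$, the bound holds on all of $T^aN$.
\end{proof}

The leaves are holomorphic strips which move along $N$ with unit speed. We now show that no holomorphic strip is faster on a large scale.

\begin{proposition}\label{strip}
Let $T^sN$ be admissible and let $0<s'<s$. There is a constant $C$ such that every holomorphic map $\varphi:S_s\to T^sN$ with $u\circ\varphi\le s'$ on $\R$ satisfies
\[
d(\pi\varphi(\alpha),\pi\varphi(\beta))\le|\alpha-\beta|+C,\qquad\alpha,\beta\in\R.
\]
\end{proposition}

\begin{proof}
We may assume that $\alpha=0<\beta$. Put
\[
\kappa=\frac{\pi}{2s},\qquad x_0=\pi\varphi(0),\qquad D=d(x_0,\pi\varphi(\beta)).
\]

(I) \emph{Two preliminary estimates.} The tube is hyperbolic, and $\{u\le s'\}$ is compact modulo $\Gamma$. Hence $\pi\circ\varphi$ is Lipschitz on $\R$, with a constant $L$ independent of $\varphi$.

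Let $(s+s')/2\le a<s$. In the strip $\{0<\im\tau<a\}$, the interval $[-1,1]$ has harmonic measure at least $\theta$ from every point $iy$ with $0<y\le s'$. Here $\theta\in(0,1)$ depends only on $s$ and $s'$. Let $F$ be holomorphic on $T^aN$ with $|F|\le C_0$, let $u(z)\le s'$, and let $m\ge0$. The two constants theorem on the leaf through $z$ gives
\begin{equation}\label{two}
|F|\le C_0e^{-m}\ \text{ on }B(\pi z,1)\quad\Longrightarrow\quad|F(z)|\le C_0e^{-\theta m},
\end{equation}
where $B$ denotes a closed ball in $N$. Fix $R>1$ with $\theta\cosh\kappa(R-1)\ge2$.

\smallskip
(II) \emph{Holomorphic functions with fast decay.} Let $\chi$ be a smooth function on $N$ which equals $1$ on $B(x_0,R)$ and is supported in $B(x_0,R+1)$. Solve
\[
\partial_t^2w=Pw,\qquad w(0,\cdot)=\chi,\qquad\partial_tw(0,\cdot)=0.
\]
On $N$, the operator $P$ is the Laplacian plus a $\Gamma$-invariant vector field. The energy estimates and the Sobolev inequality give $|w(t,x)|\le Ce^{A|t|}$, together with exponential bounds for all derivatives. Solutions propagate with speed at most one. Thus $w(t,x)=0$ if $|t|<d(x,\operatorname{supp}\chi)$. Since $P1=0$, we also have $w(t,x)=1$ if $x\in B(x_0,1)$ and $|t|<R-1$.

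For $k\ge1$ and $\tau\in S_s$, define
\[
G_k(x,\tau)=\int_\R e^{-k\cosh\kappa(t-\tau)}\,w(t,x)\,dt.
\]
We have
\[
\re\cosh\kappa(t-\tau)=\cosh\kappa(t-\re\tau)\,\cos(\kappa\im\tau),
\]
and the cosine is positive on $S_s$. So the integral converges, and integration by parts gives $\partial_\tau^2G_k=PG_k$. For each $b<s$, the $G_k$ form a bounded sequence in the space $\mathcal B$ of Lemma \ref{ext}. Therefore $F_k=G_k(\cdot,0)$ extends holomorphically to $T^sN$, and
\begin{equation}\label{bdd}
|F_k|\le C_a\quad\text{on }T^aN,\qquad a<s,
\end{equation}
with $C_a$ independent of $k$.

Put $c_k=\int_\R e^{-k\cosh\kappa t}\,dt$. Then $k^{-1}\log c_k\to-1$. For $\ell\ge0$,
\[
\int_{|t|\ge\ell}e^{-k\cosh\kappa t}e^{A|t|}\,dt\le C'e^{-(k-1)\cosh\kappa\ell}.
\]
It follows that $|F_k-c_k|\le C''e^{-(k-1)\cosh\kappa(R-1)}$ on $B(x_0,1)$. By \eqref{two} and the choice of $R$, we get $F_k(\varphi(0))=c_k+O(e^{-2k})$. Hence
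\begin{equation}\label{near}
\frac1k\log|F_k(\varphi(0))|\longrightarrow-1.
\end{equation}

Put $C_1=L+R+2$. We may assume that $D>C_1$. For $t\in[\beta,\beta+1]$, the ball $B(\pi\varphi(t),1)$ is at distance at least $D-C_1$ from the support of $\chi$. The same estimates give, uniformly for these $t$,
\begin{equation}\label{far}
\frac1k\log|F_k(\varphi(t))|\le-\theta\cosh\kappa(D-C_1)+o(1)\qquad(k\to\infty).
\end{equation}

\smallskip
(III) \emph{Comparison in the strip.} Let $s/2<b<s$. The three lines theorem gives
\[
u(\varphi(t+iy))\le s'+(s-s')|y|/s.
\]
So $\varphi(S_b)\subset T^aN$ for some $a<s$. By \eqref{bdd}, the subharmonic function $k^{-1}\log|F_k\circ\varphi|$ is at most $o(1)$ on $S_b$.

In $S_b\setminus[\beta,\beta+1]$, the harmonic measure of the slit from $0$ is at least $c\,e^{-\pi\beta/2b}$, where $c>0$ depends only on $s$. To see this, compare it with the Green potential in $S_b$ of Lebesgue measure on the slit. This potential is bounded independently of $b$ and $\beta$, and the Green function between $0$ and $t>0$ is
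\[
\log\coth(\pi t/4b)\ge2e^{-\pi t/2b}.
\]
Apply the two constants theorem and let $k\to\infty$. By \eqref{near} and \eqref{far},
\[
1\ge c\,\theta\,e^{-\pi\beta/2b}\cosh\kappa(D-C_1).
\]
Letting $b\to s$, we obtain $D\le\beta+C_1+\kappa^{-1}\log(2/c\theta)$. The constants $C_1$, $c$ and $\theta$ do not depend on $\varphi$ or $\beta$.
\end{proof}

\begin{theorem}\label{dist}
Let $T^rM$ be a Grauert tube over a complete manifold, and let $T^sN$ be admissible. Let $f:T^rM\to T^sN$ be holomorphic with $\sup_Mu\circ f<s$. Then there is a constant $C$ such that
\[
d(\pi f(x),\pi f(y))\le\frac sr\,d(x,y)+C,\qquad x,y\in M.
\]
\end{theorem}

\begin{proof}
Let $\gamma$ be a unit speed geodesic which minimizes between $x$ and $y$. Apply Proposition \ref{strip} to $\varphi(\tau)=f(\gamma^{\C}(r\tau/s))$.
\end{proof}

\begin{proof}[Proof of part (1) of the Theorem]
Since $M$ is compact, $\sup_Mu\circ f<s$. Lift $f$ to the universal coverings, and apply Lemma \ref{adm} and Theorem \ref{dist}.
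\end{proof}

For compact $M$ and $\gamma\in\pi_1(M)$, let $\ell_M(\gamma)=\lim_{j\to\infty}d(x,\gamma^jx)/j$ be the stable length. In nonpositive curvature this is the length of a closed geodesic in the class of $\gamma$. Let $h(M)$ be the volume entropy.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item Let $M$ and $N$ be compact, and let $f:T^rM\to T^sN$ be holomorphic. Then $\ell_N(f_*\gamma)/s\le\ell_M(\gamma)/r$ for all $\gamma\in\pi_1(M)$. If $f_*$ is injective on $\pi_1(M)$, then $r\,h(M)\le s\,h(N)$.
\item Let $G_1$ and $G_2$ be connected Lie groups with left invariant metrics, and let $s$ be sufficiently small, depending only on the metric of $G_2$. Suppose that a holomorphic map $f:T^rG_1\to T^sG_2$ is equivariant with respect to a homomorphism $\Phi:G_1\to G_2$. Then $d(\Phi(x),\Phi(y))\le(s/r)\,d(x,y)+C$ for some constant $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
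For the first inequality in (1), apply part (1) of the Theorem to $x$ and $\gamma^jx$. For the second, note that the orbit points in a ball of radius $R$ in $\tilde M$ are mapped injectively to orbit points in a ball of radius $sR/r+C$ in $\tilde N$.

In (2), the function $u\circ f$ is constant on $G_1$. The point $\pi f(x)=\Phi(x)\,\pi f(e)$ stays at a fixed distance from $\Phi(x)$. So the assertion follows from Lemma \ref{adm} and Theorem \ref{dist}.
\end{proof}

\begin{remark}
The additive constant cannot be omitted. For the unit sphere $S^n$ with $n\ge2$,
\[
T^rS^n=\Bigl\{z\in\C^{n+1}:\ \sum z_j^2=1,\ |\re z|+|\im z|<e^r\Bigr\},
\]
and $\pi(z)=\re z/|\re z|$. Let $f$ be the rotation through an imaginary angle $ia\ne0$ in the first two coordinates. It is linear, so it maps $T^rS^n$ into $T^sS^n$ with $s=r+c$, where $c$ does not depend on $r$. At the point $(0,\dots,0,1)$, the map $f_0$ stretches two directions by $\cosh a$ and is isometric in the others. For large $r$ this exceeds $s/r$, and the Jacobian $\cosh^2a$ exceeds $(s/r)^n$.
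\end{remark}

\end{document}
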